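\documentclass{amsart}
\usepackage[left=2.5cm,top=2.5cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\rate}{\mathbb I}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\def\dint{\textup{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title[Large deviations and the threshold problem]{Large deviations, random polytopes,\\ and the threshold problem for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Asymptotic geometric analysis, convex bodies, Cram\'er transform, KLS conjecture, large deviations, random polytopes, sharp threshold, slicing problem}
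\subjclass[2020]{Primary: 60F10, 52A23 Secondary: 60D05, 52A22}

\begin{abstract}
Dyer, F\"uredi, and McDiarmid discovered that the volume spanned by random points in a high-dimensional cube has a sharp threshold. It has been asked whether this is true for all convex bodies and all log-concave measures. The question amounts to a thin-shell conjecture in which the Euclidean norm is replaced by the rate function of Cram\'er's theorem. We answer it in the negative and determine what holds instead: (A) there are $1$-symmetric convex bodies without a sharp threshold; (B) up to a factor $C^n$ in the number of points, no log-concave measure has a slower transition than the Euclidean ball; (C) a superexponential threshold is always sharp, while the sharpness of an exponential one is always destroyed by a small convex perturbation; (D) in isotropic position, covering up to distance $r$ has a transition window of logarithmic width at most of order $n/r$, and this is optimal.
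\end{abstract}

\maketitle

\section{Introduction and Results}

How many points of a convex body $K\subseteq\R^n$ are needed before their convex hull fills a noticeable part of $K$? This question comes from the complexity theory of volume computation. Elekes \cite{Elekes} and B\'ar\'any and F\"uredi \cite{BF} ruled out efficient deterministic algorithms by showing that few points of a ball span very little volume. For random points, Dyer, F\"uredi, and McDiarmid \cite{DFM} found a phase transition. There is a constant $\kappa=2.139\ldots$ such that, as $n\to\infty$, the convex hull of $(\kappa-\varepsilon)^n$ uniform points in the cube has vanishing relative volume, while that of $(\kappa+\varepsilon)^n$ points has almost full volume.

To formulate the general problem, let $\mu$ be a probability measure on $\R^n$ with a log-concave density, let $X,X_1,X_2,\ldots$ be independent with distribution $\mu$, and put $P_N:=\conv\{X_1,\ldots,X_N\}$. For $\alpha\in(0,1)$ define
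\[
N_\alpha(\mu):=\min\{N\in\N:\E\,\mu(P_N)\geq\alpha\}\qquad\text{and}\qquad T_\mu:=\log\min\{N\in\N:X\in P_N\},
\]
so that $\log N_\alpha(\mu)$ is the $\alpha$-quantile of $T_\mu$. A sequence of measures $\mu_n$ on $\R^n$ has a \emph{sharp threshold} if $T_{\mu_n}/m_n\to1$ in probability for some numbers $m_n>0$. Equivalently, $\log N_\beta(\mu_n)/\log N_\alpha(\mu_n)\to1$ for all $\alpha,\beta\in(0,1)$.

\bigskip

\textbf{Threshold Problem.} \textit{Does every sequence of log-concave probability measures $\mu_n$ on $\R^n$, or at least every sequence of uniform distributions on convex bodies, have a sharp threshold?}

\bigskip

Sharp thresholds are known for many product measures \cite{GG}, for Gaussian and spherical distributions \cite{Piv}, and for beta distributions, including the uniform distribution on the ball \cite{BCGTT,BKT}. The simplex was studied in \cite{FPT}, and bounds for general classes of measures were obtained in \cite{CTV,BGP2}. Brazitikos, Giannopoulos, and Pafis \cite{BGP1} treated the problem for arbitrary log-concave measures by means of the rate function from Cram\'er's theorem,
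\[
\rate_\mu(x):=\sup_{\theta\in\R^n}\big\{\langle\theta,x\rangle-\Lambda_\mu(\theta)\big\},\qquad \Lambda_\mu(\theta):=\log\E\, e^{\langle\theta,X\rangle}.
\]
By their work and that of Brazitikos and Chasapis \cite{BC}, a positive answer would follow from
\begin{equation}\label{eq:conj}
\Var[\rate_\mu(X)]=o(1)\,\big(\E\,\rate_\mu(X)\big)^2,\qquad n\to\infty .
\end{equation}
To our knowledge, the best general information so far is that the transition takes place somewhere between $e^{cn}$ and $e^{Cn\log n}$ points, and that $\E\,\rate_\mu(X)^2\leq C(n\log n)^2$; see \cite{BGP2,GT} together with \cite{KL}.

For the Gaussian measure $\rate_\mu(x)=\|x\|_2^2/2$, so \eqref{eq:conj} is a large deviations counterpart of thin-shell concentration. Alonso-Guti\'errez, Prochno, and Th\"ale \cite{APT} suggested that large deviations might produce a counterexample to the variance conjecture, and hence to the Kannan-Lov\'asz-Simonovits (KLS) conjecture, and they identified the crosspolytope as a critical case. The KLS conjecture has recently been proved \cite{BKL,BK}. Our first result shows that the large deviations counterpart is nevertheless false, already for a piece of the crosspolytope that keeps all of its symmetries. Throughout, $c,C\in(0,\infty)$ denote absolute constants whose values may change from line to line.

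\begin{thmalpha}[Convex bodies without a sharp threshold]\label{thm:A}
Let $\mu_n$ be the uniform distribution on
\[
K_n:=\Big\{x\in\R^n:\ \|x\|_1\leq n,\quad \|x\|_\infty+\frac{\|x\|_2^2}{n}\leq\log n+2\Big\}.
\]
For every $\delta\in(0,1/2]$ and all $n\geq n_0(\delta)$,
\[
\Big(\frac c\delta\Big)^{n/2}\leq N_{1-\delta}(\mu_n)\leq\Big(\frac C\delta\Big)^{n/2}.
\]
In particular, no subsequence of $(\mu_n)$ has a sharp threshold or satisfies \eqref{eq:conj}.
\end{thmalpha}

Thus $C^n$ random points capture $99$ percent of the volume of $K_n$, but no exponential number of points captures almost all of it. The mechanism is easiest to see in an example that can be solved exactly. Let $Y$ be a standard Gaussian vector in $\R^{n-1}$, let $W$ be an independent standard exponential random variable, and let $\mu$ be the log-concave distribution of $\big(Y,\frac{\|Y\|_2^2}{n-1}+W\big)$. We verify in Section \ref{sec:example} that
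\begin{equation}\label{eq:limit}
\frac{T_\mu}{n}\ \overset{d}{\longrightarrow}\ \frac{V-\log V}{2},\qquad V:=\min\{W,1\}.
\end{equation}
The curvature of the bounding paraboloid hardly affects the distribution of $X$. However, a point at height $W$ above it can only be the mean of distributions in the support whose average variance in the first $n-1$ coordinates is at most $W$. A single fluctuation of order one therefore changes the rate function by an amount of order $n$.

Since the transition need not be sharp, one has to ask how slow it can be. For the Euclidean ball, Bonnet, Kabluchko, and Turchi \cite{BKT} proved that $N_\alpha^{2/n}=(1+o(1))\frac{n}{2\log(1/\alpha)}$. Our second result says that this is the slowest possible transition.

\begin{thmalpha}[The optimal universal window]\label{thm:B}
Let $0<\alpha<\beta<1$ and $n\geq n_0(\alpha,\beta)$. Every log-concave probability measure $\mu$ on $\R^n$ satisfies
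\[
N_\beta(\mu)\leq\Big(C\,\frac{\log\alpha}{\log\beta}\Big)^{n/2}N_\alpha(\mu).
\]
Moreover, $\Var[\rate_\mu(X)]\leq Cn^2$ in every dimension.
\end{thmalpha}

Apart from the value of $C$, the first inequality is attained by the ball for all $\alpha$ and $\beta$, and the second by the bodies $K_n$. The Brunn-Minkowski inequality alone leads to the exponent $n$. The optimal exponent $n/2$ comes from a volume comparison in the space of exponential tilts, which relies on the solution of the slicing problem.

Next, we show that the bodies $K_n$ are not isolated examples, and we characterize the sequences whose sharp threshold survives small perturbations.

\begin{thmalpha}[A dichotomy]\label{thm:C}
Let $\mu_n$ be log-concave probability measures on $\R^n$ and put $m_n:=\log N_{1/2}(\mu_n)$.
\begin{itemize}
\item[(a)] If $m_n/n\to\infty$, then $(\mu_n)$ has a sharp threshold.
\item[(b)] If $m_n/n$ is bounded, then for every $\varepsilon\in(0,1/10]$ there are ellipsoids $\mathcal E_n$ with $\mu_n(\mathcal E_n)=1-\varepsilon$ such that no subsequence of the conditioned measures $\mu_n(\,\cdot\,|\,\mathcal E_n)$ has a sharp threshold. If $\mu_n$ is isotropic, $\mathcal E_n$ can be taken to be a Euclidean ball.
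\end{itemize}
\end{thmalpha}

For instance, the threshold of Dyer, F\"uredi, and McDiarmid stops being sharp if one cuts off one percent of the cube along a suitable sphere.

Finally, we prove that a positive answer to the Threshold Problem fails only by a bounded distance. For $r\geq0$ let
\[
T^{(r)}_\mu:=\log\min\{N\in\N:X\in P_N+r\B_2^n\}.
\]

\begin{thmalpha}[Sharp thresholds for approximate covering]\label{thm:D}
Let $n\geq C$ and $1\leq r\leq c\sqrt n$.
\begin{itemize}
\item[(a)] For every isotropic log-concave probability measure $\mu$ on $\R^n$ there is a number $m\geq cn$ such that
\[
\Pro\Big[\big|T^{(r)}_\mu-m\big|>s\,\frac nr\Big]\leq\frac C{s^2}+\frac Cn,\qquad s\geq1.
\]
\item[(b)] There is an isotropic log-concave $\mu$ on $\R^n$ such that $\Pro\big[|T^{(r)}_\mu-m|>cn/r\big]\geq c$ for every $m\in\R$.
\end{itemize}
\end{thmalpha}

An isotropic random vector has length about $\sqrt n$. By part (a), any tolerance $r_n\leq c\sqrt n$ that tends to infinity, however slowly, restores a sharp threshold for all isotropic log-concave measures.

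\begin{rmk}\rm
\begin{itemize}
\item[(a)] The proof of Theorem \ref{thm:A} is elementary. Theorems \ref{thm:B}, \ref{thm:C}, and \ref{thm:D} use the slicing theorem. Only Theorem \ref{thm:D}(a) needs the KLS theorem.
\item[(b)] Theorem \ref{thm:B} is deduced from a non-asymptotic inequality for the quantiles of $\rate_\mu(X)$, see Theorem \ref{thm:Bgen}. By \eqref{eq:depth} below, it also controls the distribution of Tukey's half-space depth, that is, the measures of the floating bodies of $\mu$.
\item[(c)] We do not determine the best constant in Theorem \ref{thm:B}. We also do not know whether polytopes with at most $Cn$ facets always have a sharp threshold.
\end{itemize}
\end{rmk}

\section{Preliminaries}

\subsection{Notation}

We assume $n\geq2$. We write $\|\cdot\|_p$ for the $\ell_p^n$-norm, $\B_p^n$ for its unit ball, and $\vol$ for Lebesgue measure. A log-concave probability measure $\mu$ always has a density $f$, which we choose upper semi-continuous. It is isotropic if it has mean zero and identity covariance. We drop the index $\mu$ when no confusion can arise, and put
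\[
U(x):=\log\frac{\|f\|_\infty}{f(x)},\qquad L_\rho:=\{U\leq\rho\},\qquad \rate^{(r)}(x):=\min_{\|y-x\|_2\leq r}\rate(y).
\]
These functions and sets are convex. The distributions of $T_\mu$ and $\rate_\mu(X)$ do not change under invertible affine maps.

\subsection{Log-concave distributions}

If $f$ attains its maximum at $x_0$, then $\sqrt{f(x)f(x_0)}\leq f(\frac{x+x_0}2)$. Integration gives $\E\, e^{U(X)/2}\leq2^n$. With the inequalities of Jensen and Markov we obtain the well-known estimates (see \cite{Fra} for a sharp form of the first)
\begin{equation}\label{eq:U}
U(\E X)\leq\E\, U(X)\leq2n,\qquad 1-\mu(L_\rho)\leq2^ne^{-\rho/2},\qquad\vol(L_\rho)\leq\frac{e^\rho}{\|f\|_\infty}.
\end{equation}

Let $\psi$ be an even, integrable, log-concave function and $B$ a centered Euclidean ball. For $z\in\R^n$ and $t\in(0,1]$,
\begin{equation}\label{eq:even}
\int_{z+B}\psi\leq\int_B\psi,\qquad\int_{tB}\psi\geq t^n\int_B\psi,\qquad\int_{\{|\ell|\leq t\}}\psi\geq t\int\psi,
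\end{equation}
where $\ell$ is any linear functional with $|\ell|\leq1$ on the support of $\psi$. The first inequality is Anderson's. The other two hold because $\psi$ and its marginals are non-increasing along rays from the origin.

We use two deep results. The upper bound in the first is due to Klartag and Lehec \cite{KL}, and the lower bound is classical.

\begin{thm}[Slicing theorem]\label{thm:slicing}
Every log-concave probability density $f$ on $\R^n$ satisfies
\[
C^{-n}\leq\|f\|_\infty^2\det\Cov(f)\leq C^n.
\]
\end{thm}

\begin{thm}[KLS theorem, {\cite[Theorem 1.1]{BKL}}, see also \cite{BK}]\label{thm:KLS}
If $X$ is isotropic and log-concave and $F$ is locally Lipschitz on a neighborhood of its support, then $\Var[F(X)]\leq C\,\E\|\nabla F(X)\|_2^2$.
\end{thm}

\subsection{Background material from large deviations theory}

An integrable log-concave function decays exponentially, so the convex set $\Omega:=\{\Lambda<\infty\}$ is open. For $\theta\in\Omega$ the tilted density
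\[
f_\theta(y):=e^{\langle\theta,y\rangle-\Lambda(\theta)}f(y)
\]
is log-concave, with mean $x_\theta:=\nabla\Lambda(\theta)$ and covariance $\nabla^2\Lambda(\theta)$. The map $\theta\mapsto x_\theta$ is a diffeomorphism from $\Omega$ onto the interior $S$ of the support of $\mu$, and $\rate(x_\theta)=\langle\theta,x_\theta\rangle-\Lambda(\theta)$; see \cite[Chapter 9]{BN}.

The following lemma is a form of the barrier property of the rate function, compare \cite{BE,GT}.

\begin{lemma}[Dilation]\label{lem:dilation}
For $x,y\in\R^n$ and $\lambda\in(0,1]$,
\[
\rate\big((1-\lambda)x+\lambda y\big)\leq\rate(y)+n\log\frac1\lambda+U(x).
\]
Moreover, $\Pro[\rate(X)>2n\log n+4n]\leq C/n$.
\end{lemma}

\begin{proof}
Log-concavity gives $f((1-\lambda)x+\lambda w)\geq f(x)^{1-\lambda}f(w)^\lambda\geq e^{-U(x)}f(w)$. Substituting $(1-\lambda)x+\lambda w$ in the integral defining $\Lambda(\theta)$, we get
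\[
\Lambda(\theta)\geq n\log\lambda+(1-\lambda)\langle\theta,x\rangle-U(x)+\Lambda(\lambda\theta).
\]
The first claim follows from the definition of $\rate$. For the second, take $y=\E X$ and $\lambda=n^{-2}$. Since $\rate(y)=0$, we have $\rate\leq2n\log n+4n$ on $(1-\lambda)L_{4n}+\lambda y$. By \eqref{eq:U}, $f((1-\lambda)x+\lambda y)\geq e^{-2\lambda n}f(x)$. Hence this set has measure at least $(1-\lambda)^ne^{-2\lambda n}\mu(L_{4n})\geq1-C/n$.
\end{proof}

To estimate $\rate$ up to an error of order $n$, we use
\[
\Phi_\mu(x):=\int_{\R^n}\sqrt{f(x+w)f(x-w)}\,\dint w.
\]
For the uniform distribution on $K$, this is the relative volume of the Macbeath region $\{w:x\pm w\in K\}$. The next lemma is a functional version of the classical comparison between caps and Macbeath regions (see \cite{BL}), in the spirit of \cite{MP}.

\begin{lemma}[Macbeath regions]\label{lem:Mac}
For all $x\in S$ we have $e^{-\rate(x)-5n}\leq\Phi_\mu(x)\leq e^{-\rate(x)}$.
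\end{lemma}

\begin{proof}
Write $x=x_\theta$ and $g=f_\theta$. Then $\Phi_\mu(x)=e^{-\rate(x)}\int\sqrt{g(x+w)g(x-w)}\,\dint w$, and the integral is at most $1$ by the Cauchy-Schwarz inequality. It is at least
\[
\frac1{\|g\|_\infty}\int g(x+w)g(x-w)\,\dint w=\frac{2^{-n}p(x)}{\|g\|_\infty},
\]
where $p$ is the density of $(Z+Z')/2$ for independent $Z,Z'$ with density $g$. The density $p$ is log-concave with mean $x$. Applying \eqref{eq:U} to $p$ and to $g$, and using Jensen's inequality,
\[
e^{2n}p(x)\geq\|p\|_\infty\geq\int pg=\E\, g\Big(\frac{Z+Z'}2\Big)\geq\exp\big(\E\log g(Z)\big)\geq e^{-2n}\|g\|_\infty.\qedhere
\]
\end{proof}

\subsection{Random polytopes and the rate function}

The following reduction goes back to \cite{DFM,BGP1}, and the comparison of depth and rate function in its proof to \cite{BC}. We include the argument because we also need it for $r>0$.

\begin{lemma}[Reduction to the rate function]\label{lem:reduction}
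For every log-concave $\mu$ on $\R^n$ and every $r\geq0$,
\[
\Pro\Big[\big|T^{(r)}_\mu-\rate^{(r)}(X)\big|>C\log n\Big]\leq\frac Cn.
\]
\end{lemma}

\begin{proof}
By convex duality, $\rate^{(r)}(x)=\sup_\theta\{\langle\theta,x\rangle-r\|\theta\|_2-\Lambda(\theta)\}$. If $x\in P_N+r\B_2^n$, then for each $\theta$ some $i\leq N$ satisfies $\langle\theta,X_i\rangle\geq\langle\theta,x\rangle-r\|\theta\|_2$. Chernoff's bound gives
\[
\Pro[x\in P_N+r\B_2^n]\leq Ne^{-\rate^{(r)}(x)},
\]
and hence $\Pro[T^{(r)}_\mu<\rate^{(r)}(X)-\log n]\leq1/n$.

For the other direction, let $y$ satisfy $\rate(y)<\infty$, and let $q(y)$ be the infimum of the measures of closed half-spaces containing $y$. We claim that
\begin{equation}\label{eq:depth}
\frac{e^{-\rate(y)}}{2e(\rate(y)+1)}\leq q(y)\leq e^{-\rate(y)}.
\end{equation}
The upper bound is again Chernoff's. For the lower bound fix $\theta\neq0$ and put $\xi:=\langle\theta,X-y\rangle$ and $G(t):=\Pro[\xi\geq t]$. Since $\rate(y)<\infty$, we have $G(0)=e^{-a}>0$, and we may assume $a>1$. As $G$ is log-concave, $G(t)\leq\min\{1,e^{-a-ht}\}$ for some $h>0$ and all $t\in\R$. With $s=h(1-1/a)$,
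\[
e^{-\rate(y)}\leq\E\, e^{s\xi}=\int_\R se^{st}G(t)\,\dint t\leq\frac h{h-s}\,e^{-sa/h}=ae^{1-a}.
\]
Since $\log a\leq a/2$, this gives first $a\leq2(\rate(y)+1)$ and then \eqref{eq:depth}.

If $N\geq n$ and $y\notin P_N$, then almost surely the cone generated by the vectors $X_i-y$ has a facet spanned by $n-1$ of them. All remaining points lie on one side of the corresponding hyperplane through $y$. Therefore
\[
\Pro[y\notin P_N]\leq2N^{n-1}(1-q(y))^{N-n+1}.
\]
If $\rate(y)\leq2n\log n+4n$ and $N=\lceil n^Ce^{\rate(y)}\rceil$ with $C$ large, this is at most $1/n$ by \eqref{eq:depth}. We apply it, conditionally on $X$, to a minimizer $y$ in the definition of $\rate^{(r)}(X)$. By Lemma \ref{lem:dilation}, the condition on $\rate(y)$ holds with probability at least $1-C/n$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\subsection{Probabilistic representation}

Let $Z$ be uniformly distributed on $n\B_1^n$. It has the classical representation
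\[
Z\overset d=\frac{n}{W_1+\ldots+W_{n+1}}\,(\epsilon_1W_1,\ldots,\epsilon_nW_n)
\]
with independent standard exponential random variables $W_i$ and independent symmetric signs $\epsilon_i$. The prefactor is $1+O(n^{-1/2})$ in probability. Put
\[
d(x):=\log n+2-\|x\|_\infty-\frac{\|x\|_2^2}n,\qquad\Delta(x):=\min\{d(x),1\},\qquad J(x):=\{i:|x_i|>\|x\|_\infty-1\}.
\]
Since $\|Z\|_2^2/n\to2$ in probability and $\max_{i\leq n}W_i-\log n$ converges to the Gumbel distribution, $\Pro[d(Z)\geq s]\to\exp(-e^s)$ for all $s\in\R$. In particular, $\Pro[Z\in K_n]\to1/e$, so $1\leq\vol(K_n)\leq(2e)^n$ for large $n$. The vector $X$ is distributed as $Z$ conditioned on $Z\in K_n$. Hence
\begin{equation}\label{eq:slack}
\lim_{n\to\infty}\Pro[\Delta(X)\leq s]=1-\exp(1-e^s)\in[s/2,2s],\qquad s\in(0,1).
\end{equation}

We also claim that, with probability tending to one, $x=X$ satisfies
\begin{equation}\label{eq:typical}
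\Delta(x)\geq\frac1n,\qquad n-\|x\|_1\geq\frac1n,\qquad\prod_{i=1}^n\min\{|x_i|,1\}\geq e^{-2n},\qquad|J(x)|\leq n^{2/3}.
\end{equation}
The first property follows from \eqref{eq:slack}, and it suffices to check the others for $Z$. The second holds because $n-\|Z\|_1$ converges in distribution to $W_1$. The third follows from the law of large numbers, as $\E\log\min\{W_1,1\}\geq-1$. For the fourth, note that with probability tending to one $\|Z\|_\infty-1>\frac12\log n$, while only $O(\sqrt n)$ coordinates exceed $\frac12\log n$ in absolute value.

\subsection{The rate function at a typical point}

Let $x$ be an interior point of $K_n$ satisfying \eqref{eq:typical}, and write $d,\Delta,J$ for $d(x),\Delta(x),J(x)$. Let $M:=\{w:x\pm w\in K_n\}$.

If $w\in M$, we average the second constraint over $x+w$ and $x-w$ and use the convexity of $\|\cdot\|_\infty$. This gives $\|w\|_2^2\leq nd$, so $\vol(M)\leq(2\pi ed)^{n/2}$. Since also $\Phi_{\mu_n}\leq1$,
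\[
\Phi_{\mu_n}(x)\leq(2\pi e\Delta)^{n/2}.
\]

For a lower bound, consider the box $Q:=\prod_{i=1}^n[-a_i,a_i]$ with
\[
a_i:=\frac{\sqrt\Delta}2\min\{|x_i|,1\}\quad(i\notin J),\qquad a_i:=\frac\Delta4\min\{|x_i|,1\}\quad(i\in J).
\]
Every $w\in Q$ satisfies
\[
\frac{\|w\|_2^2}n\leq\frac\Delta4,\qquad\|x\pm w\|_\infty\leq\|x\|_\infty+\frac\Delta4,\qquad\|x\pm w\|_1=\|x\|_1\pm\langle\operatorname{sgn}x,w\rangle.
\]
So $w\in Q$ belongs to $M$ as soon as $|\langle\operatorname{sgn}x,w\rangle|\leq1/n$ and $|2\langle x,w\rangle/n|\leq\Delta/2$. On $Q$ these two functionals are bounded by $n$ and $1$, respectively. Two applications of the last inequality in \eqref{eq:even}, together with \eqref{eq:typical}, give
\[
\vol(M)\geq\frac\Delta{2n^2}\vol(Q)\geq\frac\Delta{2n^2}\,\Delta^{n/2}\Big(\frac{\sqrt\Delta}2\Big)^{|J|}e^{-2n}\geq(c\Delta)^{n/2}.
\]

By Lemmas \ref{lem:Mac} and \ref{lem:reduction} we conclude that, with probability tending to one,
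\begin{equation}\label{eq:A}
\Big|\rate(X)-\frac n2\log\frac1{\Delta(X)}\Big|\leq Cn\qquad\text{and}\qquad\Big|T_{\mu_n}-\frac n2\log\frac1{\Delta(X)}\Big|\leq Cn.
\end{equation}
By \eqref{eq:slack}, the event $\Delta(X)>\delta/4$ has limiting probability at least $1-\delta/2$. This proves the upper bound on $N_{1-\delta}$. If $\delta<1/3$, the event $\Delta(X)\leq3\delta$ has limiting probability at least $3\delta/2$. This proves the lower bound, which is trivial for $\delta\geq1/3$.

Finally, \eqref{eq:slack} and \eqref{eq:A} show that $T_{\mu_n}/n$ and $\rate(X)/n$ are tight, yet exceed any given number with probability bounded away from zero as $n\to\infty$. So along no subsequence can either be normalized to converge to $1$ in probability. This excludes a sharp threshold and, by Chebyshev's inequality, also \eqref{eq:conj}.\hfill$\Box$

\section{Proof of Theorem \ref{thm:B} and its generalization}

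For $\alpha\in(0,1)$ let $t_\alpha:=\inf\{t:\Pro[\rate(X)\leq t]\geq\alpha\}$.

\begin{thm}[The optimal universal window, general version]\label{thm:Bgen}
For every log-concave probability measure on $\R^n$ and all $0<\alpha\leq\beta<1$,
\[
t_\beta-t_\alpha\leq\frac n2\log\Big(\frac{\log\alpha}{\log\beta}\Big)+C\Big(n+\log\frac1{\beta(1-\beta)}\Big).
\]
\end{thm}

\subsection{A volume estimate in the space of tilts}

The term $n\log(1/\lambda)$ in Lemma \ref{lem:dilation} cannot be improved pointwise, as one sees near a vertex of a polytope. We show that it can be halved outside a set of tiny measure. The idea of computing volumes by integrating $\det\nabla^2\Lambda$ is taken from Klartag \cite{K06}.

\begin{lemma}[Dilation at typical points]\label{lem:key}
Let $a,\rho,s\geq0$, $\lambda\in(0,1/2]$, and $A:=\{\rate\leq a\}$. Then the set
\[
H:=\Big\{x\in S\cap L_\rho\cap\big((1-\lambda)L_\rho+\lambda A\big):\ \rate(x)\geq a+\frac n2\log\frac1\lambda+s\Big\}
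\]
satisfies $\mu(H)\leq C^ne^{5\rho-2s}$.
\end{lemma}

\begin{proof}
After a dilation of $\R^n$ we may assume $\|f\|_\infty=1$. Then $f=e^{-U}$, and the Legendre transform $U^*$ satisfies $U^*(0)=0$. For $\theta\in\Omega$ put
\[
D(\theta):=\log\|f_\theta\|_\infty=U^*(\theta)-\Lambda(\theta).
\]
Applying \eqref{eq:U} and Theorem \ref{thm:slicing} to $f_\theta$ gives
\begin{equation}\label{eq:tilt1}
0\leq U^*(\theta)-\langle\theta,x_\theta\rangle+U(x_\theta)\leq2n
\end{equation}
and
\begin{equation}\label{eq:tilt2}
C^{-n}e^{-2D(\theta)}\leq\det\nabla^2\Lambda(\theta)\leq C^ne^{-2D(\theta)}.
\end{equation}
Consider
\[
\Theta:=\{\eta\in\Omega:\ D(\eta)\leq a+\rho+2n,\quad U(x_\eta)\leq\rho+6n\}.
\]
The map $\nabla\Lambda$ sends $\Theta$ injectively into $L_{\rho+6n}$, whose volume is at most $e^{\rho+6n}$. So the lower bound in \eqref{eq:tilt2} yields
\begin{equation}\label{eq:Theta}
\vol(\Theta)\leq C^ne^{2a+3\rho}.
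\end{equation}

We claim that $x_\theta\in H$ implies $\lambda\theta\in\Theta$. Write $x:=x_\theta=(1-\lambda)z+\lambda y$ with $z\in L_\rho$ and $y\in A$. By \eqref{eq:tilt1} and the inequality $\langle\theta,z\rangle\leq U^*(\theta)+\rho$,
\[
U^*(\theta)-2n\leq\langle\theta,x\rangle\leq(1-\lambda)\big(U^*(\theta)+\rho\big)+\lambda\langle\theta,y\rangle.
\]
Hence $\lambda U^*(\theta)\leq\langle\lambda\theta,y\rangle+\rho+2n$. Since $U^*(\lambda\theta)\leq\lambda U^*(\theta)$ by convexity,
\[
D(\lambda\theta)\leq\langle\lambda\theta,y\rangle-\Lambda(\lambda\theta)+\rho+2n\leq a+\rho+2n.
\]
Next, put $x':=x_{\lambda\theta}$. Applied to $\lambda\theta$ and to $\theta$, inequality \eqref{eq:tilt1} gives
\[
\lambda\langle\theta,x'\rangle-U(x')\geq\lambda\langle\theta,x\rangle-U(x)-2n,\qquad\langle\theta,x\rangle-U(x)\geq\langle\theta,x'\rangle-U(x')-2n.
\]
Adding $\lambda$ times the second inequality to the first, we get $(1-\lambda)(U(x')-U(x))\leq2n(1+\lambda)$. As $\lambda\leq1/2$, it follows that $U(x')\leq\rho+6n$, which proves the claim.

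Finally, if $x_\theta\in H$, then $D(\theta)\geq\rate(x_\theta)-\rho$ by the first inequality in \eqref{eq:tilt1}. The upper bound in \eqref{eq:tilt2} shows that $\det\nabla^2\Lambda(\theta)\leq C^n\lambda^ne^{2\rho-2a-2s}$. By the change of variables $x=x_\theta$, the claim, and \eqref{eq:Theta},
\[
\mu(H)\leq\vol(H)\leq\vol(\lambda^{-1}\Theta)\cdot C^n\lambda^ne^{2\rho-2a-2s}\leq C^ne^{5\rho-2s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:Bgen}}

We apply Lemma \ref{lem:key} with
\[
a:=t_\alpha,\qquad\lambda:=\frac{\log\beta}{2\log\alpha},\qquad\rho:=2\log\frac{2^n}\eta,\qquad\text{where }\eta:=\frac{\beta(1-\beta)}6.
\]
By \eqref{eq:U}, $\mu(L_\rho)\geq1-\eta$. We choose $s:=3\rho+Cn$ with $C$ so large that $\mu(H)\leq e^{-\rho}\leq\eta$. Since $\mu$ is log-concave and $\mu(A)\geq\alpha$,
\[
\mu\big((1-\lambda)L_\rho+\lambda A\big)\geq(1-\eta)\alpha^\lambda\geq\sqrt\beta-\eta.
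\]
Removing from this set both $H$ and the complement of $L_\rho$, we obtain
\[
\Pro\Big[\rate(X)<t_\alpha+\frac n2\log\frac1\lambda+s\Big]\geq\sqrt\beta-3\eta\geq\beta,
\]
because $\sqrt\beta-\beta\geq\beta(1-\beta)/2$. This proves the asserted bound on $t_\beta$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:B}}

For $n\geq n_0(\alpha,\beta)$, Lemma \ref{lem:reduction} gives
\[
\log N_\beta\leq t_{\sqrt\beta}+C\log n\qquad\text{and}\qquad\log N_\alpha\geq t_{\alpha^2}-C\log n.
\]
The first claim follows from Theorem \ref{thm:Bgen} for the pair $(\alpha^2,\sqrt\beta)$, after enlarging $n_0$ if necessary. The same theorem, for the pairs $(u,1/2)$ and $(1/2,u)$, gives $|t_u-t_{1/2}|\leq Cn\log\frac1{u(1-u)}$ for all $u\in(0,1)$. Therefore
\[
\Var[\rate(X)]\leq\int_0^1(t_u-t_{1/2})^2\,\dint u\leq Cn^2.
\]
This completes the proof.\hfill$\Box$

\section{Proof of Theorem \ref{thm:C}}

By Theorem \ref{thm:B}, the sequence $(T_{\mu_n}-m_n)/n$ is tight, which proves (a).

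For (b) we may assume that $\mu=\mu_n$ is isotropic. By Lemma \ref{lem:reduction} there is an $M<\infty$ such that $\Pro[\rate_\mu(X)\leq Mn]\geq1/2-o(1)$. Put
\[
d(x):=b_n-x_1-\frac{\|x\|_2^2}n,\qquad\mathcal E_n:=\{d\geq0\},\qquad\nu=\nu_n:=\mu(\,\cdot\,|\,\mathcal E_n),
\]
where $b_n$ is chosen so that $\mu(\mathcal E_n)=1-\varepsilon$. The set $\mathcal E_n$ is a Euclidean ball. With $v:=e_1+2x/n$,
\begin{equation}\label{eq:ball}
x\pm w\in\mathcal E_n\quad\Longleftrightarrow\quad|\langle v,w\rangle|+\frac{\|w\|_2^2}n\leq d(x).
\end{equation}

\subsection{The rate function after conditioning}

Let $x\in S$ with $d(x)>0$. By \eqref{eq:ball} and Theorem \ref{thm:slicing},
\[
\Phi_\nu(x)\leq2\|f\|_\infty\vol\big(\sqrt{nd(x)}\,\B_2^n\big)\leq(Cd(x))^{n/2}.
\]
Lemma \ref{lem:Mac} then gives
\begin{equation}\label{eq:Clow}
\rate_\nu(x)\geq\frac n2\log\frac1{d(x)}-Cn.
\end{equation}

In the opposite direction, we claim that for every $\delta\in(0,1]$ there is an $M'=M'(M,\delta)$ such that
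\begin{equation}\label{eq:Cup}
\rate_\mu(x)\leq Mn,\quad\|x\|_2\leq2\sqrt n,\quad d(x)\geq\delta\qquad\Longrightarrow\qquad\rate_\nu(x)\leq M'n.
\end{equation}
The function $\psi(w):=\sqrt{f(x+w)f(x-w)}$ is even and log-concave, and $\int\psi\geq e^{-(M+5)n}$ by Lemma \ref{lem:Mac}. Let $\rho:=(4M+26)n$. By the Cauchy-Schwarz inequality and \eqref{eq:U},
\[
\int_{\{w\,:\,x+w\notin L_\rho\}}\psi\leq\big(1-\mu(L_\rho)\big)^{1/2}\leq e^{-(M+6)n}\leq\frac12\int\psi.
\]

We now cover $L_\rho$ by balls. The set $B_0:=L_\rho\cap2\sqrt n\,\B_2^n$ has measure at least $1/2$, so $\vol(B_0)\geq1/(2\|f\|_\infty)$. If points $z_j\in L_\rho$ have mutual distances greater than $4\sqrt n$, the sets $(z_j+B_0)/2$ are disjoint subsets of $L_\rho$. By \eqref{eq:U} there are at most $2^{n+1}e^\rho$ such points. Hence this many balls of radius $4\sqrt n$ cover $L_\rho$, and the first inequality in \eqref{eq:even} gives
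\[
\int_{4\sqrt n\,\B_2^n}\psi\geq2^{-n-2}e^{-\rho}e^{-(M+5)n}.
\]
By the other two inequalities in \eqref{eq:even}, shrinking the radius to $\sqrt{\delta n/2}$ costs a factor $(\delta/32)^{n/2}$. Since $\|v\|_2\leq5$, the further restriction to $|\langle v,w\rangle|\leq\delta/2$ costs a factor $\delta/(10\sqrt n)$. All remaining $w$ satisfy \eqref{eq:ball}. Thus $\Phi_\nu(x)\geq e^{-M'n}$ for a suitable $M'$, and \eqref{eq:Cup} follows from Lemma \ref{lem:Mac}.

\subsection{Absence of a sharp threshold}

Suppose that $T_{\nu_n}/m_n'\to1$ in probability along a subsequence. Isotropic log-concave distributions on $\R$ form a weakly compact set. Passing to a further subsequence, we may therefore assume that the first coordinate of $X$ converges in distribution to an isotropic log-concave random variable $\xi$. By thin-shell concentration \cite{K07}, $\|X\|_2^2/n\to1$ in probability. Hence $d(X)$ converges in distribution to $q-\xi$, where $q$ is the $(1-\varepsilon)$-quantile of $\xi$.

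Choose $\delta\in(0,1]$ with $\Pro[q-\xi<\delta]\leq2\varepsilon$. For large $n$, the hypotheses of \eqref{eq:Cup} hold on a subset of $\mathcal E_n$ of $\mu$-measure at least $1/4$. By Lemma \ref{lem:reduction}, $m_n'\leq2M'n$ eventually, and so $\Pro[T_{\nu_n}>4M'n]\to0$.

On the other hand, $q$ is an interior point of the support of $\xi$, so $\Pro[0<q-\xi<s]>0$ for every $s>0$. By \eqref{eq:Clow} and Lemma \ref{lem:reduction}, $\liminf\Pro[T_{\nu_n}>tn]>0$ for every $t$. This is a contradiction.\hfill$\Box$

\section{Proof of Theorem \ref{thm:D}}

\subsection{Concentration}

Fix $x\in S$. If $\|y-x\|_2\leq r$, then $(x+y)/2$ lies within distance $r/2$ of $x$. So Lemma \ref{lem:dilation} with $\lambda=1/2$ gives
\[
\rate^{(r/2)}(x)\leq\rate^{(r)}(x)+n+U(x).
\]
The function $(x,r)\mapsto\rate^{(r)}(x)$ is jointly convex. For a unit vector $u$ and $0<h\leq r/2$, it follows that
\[
\rate^{(r)}(x+hu)\leq\rate^{(r-h)}(x)\leq\rate^{(r)}(x)+\frac{2h}r\big(n+U(x)\big).
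\]
The convex function $\rate^{(r)}$ is finite, and hence locally Lipschitz, on a neighborhood of the support of $\mu$. We have just shown that $\|\nabla\rate^{(r)}\|_2\leq2(n+U)/r$ almost everywhere on $S$. By \eqref{eq:U}, $\E\,U(X)^2\leq Cn^2$, so Theorem \ref{thm:KLS} yields
\[
\Var[\rate^{(r)}(X)]\leq\frac{Cn^2}{r^2}.
\]
Since $n/r\geq\sqrt n$, Chebyshev's inequality and Lemma \ref{lem:reduction} prove the estimate in (a) with $m:=\E\,\rate^{(r)}(X)$.

\subsection{Location of the threshold}

It remains to show that $m\geq cn$. For $r=0$ this is known from \cite{BGP2} and the slicing theorem. Every log-concave density satisfies $\sqrt{f(x+w)f(x-w)}\leq f(x)$. With the Cauchy-Schwarz inequality this gives
\[
\Phi_\mu(x)\leq f(x)^{1/2}\int f^{1/2}\leq2^ne^{-U(x)/2}.
\]
By Lemma \ref{lem:Mac}, $U\leq2\,\rate+12n$ on $S$. So \eqref{eq:U} and Theorem \ref{thm:slicing} show that, for every log-concave measure,
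\begin{equation}\label{eq:vol}
\vol\{\rate\leq n\}\leq C^n\sqrt{\det\Cov(f)}.
\end{equation}

Let $Z:=X+G$ with an independent standard Gaussian vector $G$, and let $\rate_Z$ be its rate function. The average of $k$ independent copies of $Z$ is log-concave, with rate function $k\,\rate_Z$ and covariance $2/k$ times the identity. By \eqref{eq:vol}, $\vol\{\rate_Z\leq n/k\}\leq(C/k)^{n/2}$. Moreover, $\rate_Z(x)\leq\rate(y)+\|x-y\|_2^2/2$ for all $x,y$. For $r^2\leq n/k$ it follows that
\[
\Pro\Big[\rate^{(r)}(X)\leq\frac n{2k}\Big]\leq\|f\|_\infty\vol\Big\{\rate_Z\leq\frac nk\Big\}\leq\Big(\frac Ck\Big)^{n/2},
\]
where we used Theorem \ref{thm:slicing} once more. Taking for $k$ a large absolute constant completes the proof of (a).

\subsection{An explicit example}\label{sec:example}

Let $k:=n-1\geq4$ and $1\leq\gamma\leq\sqrt k$, and put $\sigma^2:=1+2\gamma^2/k\leq3$. Let $Y$ be a standard Gaussian vector in $\R^k$ and $W$ an independent standard exponential random variable. Define
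\[
X:=\Big(Y,\ \frac1\sigma\Big(\frac\gamma k\|Y\|_2^2+W-\gamma-1\Big)\Big),\qquad d(y,u):=\sigma u+\gamma+1-\frac\gamma k\|y\|_2^2,
\]
so that $d(X)=W$. The vector $X$ is isotropic. Its density is proportional to $\exp(-\|y\|_2^2/2-d(y,u))$ on the convex set $\{d\geq0\}$, and it is log-concave because $\gamma\leq k/2$. Evaluating the Gaussian integral in $\Lambda$ and optimizing over the first $k$ coordinates of $\theta$, we find
\[
\rate(y,u)=\frac{\|y\|_2^2}2+\mathbb J\big(d(y,u)\big),\qquad\mathbb J(d):=\sup_{b<1}\Big\{bd+\log(1-b)+\frac k2\log\Big(1-\frac{2b\gamma}k\Big)\Big\}.
\]
Here $\mathbb J$ is the rate function of $W+\gamma\|Y\|_2^2/k$. In particular, $\mathbb J(\gamma+1)=0$, and $\mathbb J(d)=\infty$ for $d\leq0$. Put $\varphi(t):=t-1-\log t$. The choice $b=\frac k2(\frac1\gamma-\frac1d)$ gives the first of the estimates
\begin{equation}\label{eq:J}
\mathbb J(d)\geq\frac k2\,\varphi\Big(\frac d\gamma\Big)\quad(0<d\leq\gamma),\qquad\mathbb J(d)\leq\varphi(d-t)+\frac k2\,\varphi\Big(\frac t\gamma\Big)\quad(0<t<d).
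\end{equation}
The second holds because $\varphi$ and $\frac k2\varphi(\cdot/\gamma)$ are the rate functions of the two independent summands. For $\gamma=1$ we obtain $\mathbb J(d)/k\to\varphi(\min\{d,1\})/2$ for every $d>0$. Since $\|Y\|_2^2/k\to1$ in probability, Lemma \ref{lem:reduction} proves \eqref{eq:limit}.

To prove (b), take $\gamma:=8e^7r$, which is at most $\sqrt k$ when $r\leq c\sqrt n$. Fix $y$ with $\|y\|_2\leq2\sqrt k$. For $w>0$ let $F(w)$ be the value of $\rate^{(r)}$ at the point $(y,u)$ with $d(y,u)=w$. Then $F$ is finite and convex, and
\[
F(\gamma+1)\leq\frac{\|y\|_2^2}2\leq2k.
\]
A displacement of length at most $r$ increases $d$ by at most $\sigma r+2\gamma\|y\|_2\,r/k\leq6r$. So $d\leq8r$ on the ball that defines $F(2)$, and \eqref{eq:J} gives
\[
F(2)\geq\frac k2\,\varphi(e^{-7})\geq3k.
\]
By convexity, the slope of $F$ on $(0,2]$ is at most $-k/\gamma$. The values of $F$ on $(0,1/2]$ therefore exceed those on $[3/2,2]$ by at least $k/\gamma$. The variable $W$ falls into each of these intervals with probability at least $1/12$, and $\Pro[\|Y\|_2\leq2\sqrt k]\geq3/4$. Hence, for every $m\in\R$,
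\[
\Pro\Big[\big|\rate^{(r)}(X)-m\big|\geq\frac k{2\gamma}\Big]\geq\frac1{16}.
\]
Since $k/\gamma\geq\sqrt k$ and $k/\gamma$ is of order $n/r$, Lemma \ref{lem:reduction} transfers this estimate to $T^{(r)}_\mu$ for large $n$. This proves (b).\hfill$\Box$

\end{document}
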